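\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\HH{{\mathbb H}}
\def\F{{\mathcal F}}\def\O{{\mathcal O}}\def\B{{\mathcal B}}
\def\p{\partial}\def\one{{\mathbf 1}}\def\ii{\sqrt{-1}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[A Classification Theorem for Frobenius Manifolds]
{A Classification Theorem for Frobenius Manifolds and Gromov--Witten
Theory for del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
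\begin{abstract}
We classify the semisimple Frobenius manifolds of rank at least four which
are graded like the cohomology of a surface and whose small quantum product
is algebraic. No initial condition is imposed. The WDVV equations force the
rank to be at most eleven and produce a mirror rational elliptic surface.
Up to rescaling, every solution is the Gromov--Witten potential of a del
Pezzo surface or its restriction to an intersection of reflection
hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a del Pezzo surface. Write a cohomology class of $X$ as
$t=t_0\one+x+yp$, where $x\in H^2(X,\CC)$ and $p$ is the class of a point.
If $N_\beta$ counts the rational curves of class $\beta$ through
$c_1\cdot\beta-1$ points, then the genus zero potential
\begin{equation}\label{gw}
\F^X=\frac12t_0^2y+\frac12t_0\,x\cdot x+
\sum_{\beta\ne0}N_\beta\,e^{\beta\cdot x}
\frac{y^{c_1\cdot\beta-1}}{(c_1\cdot\beta-1)!}
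\end{equation}
solves the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations. It defines
a Frobenius manifold $M_X$ of (conformal) dimension two.

The WDVV equations compute all $N_\beta$ from a few of them \cite{km,gp}.
In dimension one, Ishibashi--Shiraishi--Takahashi \cite{ist} characterized
the Frobenius manifold of an orbifold projective line by these equations and
a list of initial conditions, in order to identify it with its mirror. In
statements of this kind the target is known beforehand: the exponential
variables, the limit ring and the first invariants are among the hypotheses.
Dubrovin \cite[\S3.8, \S5]{d2} posed the broader problem of selecting the
solutions with good analytic properties among all semisimple ones, and he
expected them to have discrete monodromy. For polynomial potentials with
positive degrees the answer is the list of finite Coxeter groups, by a
theorem of Hertling \cite{her}.

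We give an answer of this type for the degrees of a surface. We assume no
lattice, no large radius limit and no initial value. Let $V$ be a complex
vector space of dimension $\rho$ with a non-degenerate symmetric form
$x\cdot x'$. Our first result derives mirror symmetry from associativity.

\begin{thm*}[Theorem~\ref{first}]
Let $M$ be a Frobenius manifold of rank $\rho+2\ge4$ and dimension two, with
flat coordinates $(t_0,x,y)\in\CC\times V\times\CC$, defined along $y=0$.
Assume the following conditions$:$
\begin{enumerate}
\item[(i)] The unit is $\p_{t_0}$, and $E=t_0\p_{t_0}+\p_c-y\p_y$ for some
$c\in V$.
\item[(ii)] The metric is $\eta=2\,dt_0\,dy+dx\cdot dx$.
\item[(iii)] $M$ is generically semisimple.
\item[(iv)] The structure constants of the product at $y=0$ generate a field
of transcendence degree at most $\rho$ over $\CC$.
\end{enumerate}
Then, at a general point of $\{y=0\}$, the rank two connection
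\eqref{conn} of $M$ is the Gauss--Manin connection of a rational elliptic
surface $Y\to\PP^1$ with $\rho+3$ singular fibres, all multiplicative. They
lie over $\infty$ and the eigenvalues of $E\circ$. The fibration $Y\to\PP^1$
determines $M$ up to rescaling of $\eta$. In particular, $\rho\le9$.
\end{thm*}

Condition (iv) holds if the small quantum product is given by Laurent
polynomials in $e^{x_1},\dots,e^{x_\rho}$, as it is for a Fano manifold. It
also holds for algebraic functions of these exponentials, or of $x$ itself.

Our second result identifies the solutions. A \emph{root} of $X$ is a class
$\alpha\in H^2(X,\ZZ)$ with $\alpha\cdot\alpha=-2$ and $c_1\cdot\alpha=0$.
A \emph{flat} $S\subset H^2(X,\CC)$ is a non-empty intersection of hyperplanes
$\alpha\cdot x=2\pi\ii\,n$, where $\alpha$ is a root and $n\in\ZZ$. We allow
$S=H^2(X,\CC)$. Restricting $\F^X$ to $x\in S$ gives a Frobenius manifold
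$M_{X,S}$.

\begin{thm*}[Theorem~\ref{second}]
Up to rescaling, the Frobenius manifolds in Theorem~\ref{first} are exactly
the generically semisimple $M_{X,S}$ of rank at least four. Every rational
elliptic surface with singular fibres $I_{n_1},\dots,I_{n_m}$ over $\CC$,
$m\ge4$, and $I_d$ over $\infty$ occurs. For it, $X$ has degree $d$ and $S$ is
cut out by a root system of type $A_{n_1-1}\oplus\dots\oplus A_{n_m-1}$.
\end{thm*}

Thus there are finitely many solutions, and the only one of rank eleven is
the quantum cohomology of the del Pezzo surface of degree one. The
exponential form of the potential, the Hodge index theorem and the root
system $E_8$ all come out of (i)--(iv). The possible configurations of fibres
are listed by Persson \cite{per}.

The assumption $\rho\ge2$ is necessary. For $\rho=1$, the coefficients of
$1,y,y^2$ in a series of the shape \eqref{gw} can be chosen freely, and the
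single WDVV equation determines the others. This gives a continuous family
satisfying (i)--(iv). We do not classify solutions violating (iv), nor those
with the fractional degrees of an orbifold surface.

That a del Pezzo surface is mirror to a rational elliptic surface is well
known \cite{ako}, and its monodromy data are described by
Hu--Ke--Li--Su \cite{hkls}. The new point is the converse, that associativity
allows nothing else. In Golyshev's approach to Fano threefolds of Picard
number one \cite{gol}, modularity is the condition that selects the geometric
solutions; here it is a conclusion.

The main external tool is the theorem of Corlette--Simpson \cite{cs}, as
extended by Loray--Pereira--Touzet \cite{lpt}. This theorem and
Riemann--Hurwitz counts have been used to classify algebraic solutions of
Garnier systems \cite{dia,lll}. In our situation only a hypersurface in the
space of isomonodromic deformations is algebraic. The degree estimate in
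Lemma~\ref{key} is of the kind found in \cite{bhh,ll}. For real local systems,
the algebraicity of such loci is studied by Hu--Zuo \cite{hz}.

\section{Preliminary}

We refer to \cite{d1} for Frobenius manifolds. Throughout, $M$ satisfies (i)
and (ii). It is holomorphic in $(t_0,x)$ on a connected open set and may be
formal in $y$. Isomorphisms are isomorphisms of germs. We put
$\one=\p_{t_0}$, $p=\p_y$, $t=t_0\one+x+yp$ and $U=E\circ$. After adding a
quadratic polynomial, the potential is
\begin{equation}\label{pot}
\F=\frac12t_0^2y+\frac12t_0\,x\cdot x+\sum_{k\ge0}\Gamma_k(x)\frac{y^k}{k!},
\qquad \p_c\Gamma_k=(k+1)\Gamma_k.
\end{equation}
A \emph{rescaling} multiplies $\eta$, the coordinate $y$ and the form on $V$ by
the same non-zero constant. It preserves the product and (i)--(iv).

\begin{prop}[{\cite[Lecture 3]{d1}}]
At a semisimple point the eigenvalues $u_i$ of $U$ are local coordinates, and
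$\p_i=\p/\p u_i$ are the primitive idempotents. Write $\p_i=h_if_i$ with $f_i$
orthonormal, and put $p_i=\eta(p,f_i)$. Then $h_i=\eta(\one,f_i)\ne0$, and
there are functions $\gamma_{ij}=\gamma_{ji}$ $(i\ne j)$ such that
\begin{gather}
\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}\ \ (k\ne i,j),\quad
\sum_k\p_k\gamma_{ij}=0,\quad \sum_ku_k\p_k\gamma_{ij}=-\gamma_{ij},
\label{de}\\
df_i=\sum_{j\ne i}\gamma_{ij}f_j\,d(u_j-u_i),\qquad dt=\sum_ih_if_i\,du_i,
\label{frame}\\
(u_i-u_j)\gamma_{ij}=\mu_{ij}:=h_ip_j-p_ih_j.\label{mu}
\end{gather}
\end{prop}
Here $(\mu_{ij})$ is the matrix of the grading operator $-\nabla E$, which by
(i) is $v\mapsto\eta(v,\one)p-\eta(v,p)\one$.

The next lemma is known; see Cotti \cite{cot}. We include a proof because we
need it when some of the $u_i$ coincide.

\begin{lem}\label{point}
Let $t\in M$ and $t'\in M'$ be semisimple points with the same values of all
$u_i,h_i,p_i$. Then the affine map with $t\mapsto t'$ and $f_i\mapsto f_i'$ is
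an isomorphism of Frobenius manifolds.
\end{lem}
\begin{proof}
Expand in $w_i=u_i-u_i(t)$. By \eqref{de},
\begin{equation}\label{rec}
(u_i-u_j)\p_i\gamma_{ij}+\gamma_{ij}
=-\sum_{k\ne i,j}(u_k-u_j)\gamma_{ik}\gamma_{kj}.
\end{equation}
Suppose that $\gamma$ and $\gamma'$ agree in degrees less than $n$, and let
$\delta_{ij}$ be the degree $n$ part of their difference. The first two
equations of \eqref{de} show that $\delta_{ij}$ is a multiple of
$(w_i-w_j)^n$. If $u_i(t)\ne u_j(t)$, then $\delta_{ij}=0$, by \eqref{mu} when
$n=0$ and by the degree $n-1$ part of \eqref{rec} when $n>0$. If
$u_i(t)=u_j(t)$, the difference of the right hand sides of \eqref{rec} in
degree $n$ involves only pairs already treated. Hence $(n+1)\delta_{ij}=0$.
So $\gamma=\gamma'$, and \eqref{frame} determines the frame, the functions
$h_i$ and the flat coordinates.
\end{proof}

\begin{defn}
A representation $R:\pi_1(\B)\to\SL_2(\CC)$, where $\B$ is a connected complex
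manifold, is \emph{of Hodge type} if, after conjugation, it takes values in
$\SL_2(\RR)$ and there is an $R$-equivariant holomorphic map $\tau$ from the
universal cover of $\B$ to the upper half plane $\HH$.
\end{defn}

\begin{prop}[\cite{cs}, {\cite[Corollary B]{lpt}}]\label{CS}
Let $\B$ be a smooth quasi-projective variety and let
$R:\pi_1(\B)\to\SL_2(\CC)$ have Zariski dense image. Then the
projectivization of $R$ is either
\begin{enumerate}
\item[(a)] pulled back by a morphism to an orbifold curve, or
\item[(b)] the pull-back of a tautological representation by a morphism to a
polydisk Shimura modular orbifold.
\end{enumerate}
\end{prop}
In (b), the orbifold is the quotient of a polydisk by the unitary group of a
skew-hermitian lattice of rank two over the integers of a CM field. There is
one disk for each pair of conjugate embeddings at which the form is
indefinite. Consequently the traces of $R$ are algebraic integers, and each
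conjugate $R^\sigma$, $\sigma\in\Aut(\CC)$, is unitary or of Hodge type.

\section{A Uniqueness Theorem}

Elliptic surfaces are understood to be relatively minimal with a section.

\begin{thm}\label{first}
Let $M$ have rank $\rho+2\ge4$ and satisfy {\rm(i)--(iv)}. At a general point
of $\{y=0\}$ the $u_i$ are distinct, and \eqref{conn} is isomorphic to the
Gauss--Manin connection of a rational elliptic surface $Y\to\PP^1$. The
singular fibres of $Y$ are of type $I_{n_i}$ over $u_i$ and $I_d$ over $\infty$,
where $n_i,d\ge1$ and
\begin{equation}\label{twelve}
n_1+\dots+n_{\rho+2}+d=12.
\end{equation}
The fibration $Y\to\PP^1$ determines $M$ up to rescaling.
\end{thm}

\subsection{The eigenvalues are distinct on $y=0$}

\begin{prop}\label{simple}
$U$ has distinct eigenvalues at a general point of $\{y=0\}$.
\end{prop}
\begin{proof}
Take a small connected open subset of $\{y=0\}$ on which the multiplicities
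of the eigenvalues are constant, and let $\O$ be its ring of holomorphic
functions. By Hensel's lemma, the tangent algebra over $\O[[y]]$ is a product
of Frobenius algebras $T_a$, one for each eigenvalue at $y=0$. Let $\Delta_a$
be the discriminant of the characteristic polynomial of $U$ on $T_a$. By (iii),
canonical coordinates exist over a finite extension of the fraction field,
so $\Delta_a\ne0$.

Suppose that some $T_a$ has rank at least two. Then $y$ divides $\Delta_a$.
Comparing orders in $y$, we see that for any vector field $v$
\begin{equation}\label{tang}
v(\Delta_a)\in(\Delta_a)\quad\Longrightarrow\quad
\eta(v,\one)=v(y)\equiv0\pmod y.
\end{equation}
All vector fields in another factor $T_b$ annihilate $\Delta_a$. By
\eqref{tang}, the metric of $T_b$ would vanish at $y=0$. Hence $T_a$ is the
only factor, and $c\circ$ has a single eigenvalue at $y=0$.

The fields $E^{\circ k}=\sum u_i^k\p_i$ preserve the ideal $(\Delta_a)$. Since
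$E=t_0\one+c$ at $y=0$, \eqref{tang} gives $\eta(c^{\circ k},\one)=0$ there for
all $k$. By \eqref{pot},
\[
c\circ c=(c\cdot c)\,p+\operatorname{grad}\Gamma_0+4\Gamma_1\one
\qquad\text{at }y=0.
\]
The cases $k=2,3$ give $c\cdot c=0$ and $\Gamma_0=0$. If $\Gamma_1\ne0$, then
$c\circ$ is diagonalizable with a single non-zero eigenvalue. This is
impossible since $c\circ\one\in V$. Thus $\Gamma_1=0$.

A cubic potential \eqref{pot} is not semisimple, so there is a least $k\ge2$
with $\Gamma_k\ne0$. For $v,v'\in V$, the coefficient of $y^{k-2}$ in
$\eta(v\circ v',c\circ p)=\eta(v\circ c,v'\circ p)$ gives
\[
(v\cdot v')\,\p_c\Gamma_k=(v\cdot c)\,\p_{v'}\Gamma_k.
\]
Since $\rho\ge2$, we can take $v\cdot c=0$ and $v\cdot v'\ne0$. Then
$\Gamma_k=0$, a contradiction.
\end{proof}

\subsection{A flat connection of rank two}

Put $m=\rho+2$. Let $Z$ be a small polydisk in $\{y=0\}$ on which the $u_i$ are
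distinct. We regard it as a smooth hypersurface in an open subset of $\CC^m$
by means of $u$. Pairing $\one,p,E$ and $dt$, we obtain on $Z$
\begin{equation}\label{sums}
\begin{gathered}
\sum h_i^2=\sum h_i^2u_i=\sum p_i^2=0,\qquad \sum h_ip_i=1,\\
\sum h_i^2u_i^2=c\cdot c,\qquad \sum h_i^2\,du_i=0.
\end{gathered}
\end{equation}
On $\B_Z=\{(u,\lambda)\in Z\times\CC\mid\lambda\ne u_1,\dots,u_m\}$ consider
the system
\begin{equation}\label{conn}
dJ=\sum_iA_i\,d\log(\lambda-u_i)\,J,\qquad
A_i=\begin{pmatrix}h_ip_i&p_i^2\\-h_i^2&-h_ip_i\end{pmatrix},
\quad J=\begin{pmatrix}J_1\\J_2\end{pmatrix}.
\end{equation}
It is the non-trivial part of a second structure connection of $M$. Equations
\eqref{frame} and \eqref{mu} give
$dA_i=-\sum_{j\ne i}[A_i,A_j]\,d\log(u_i-u_j)$. These are the Schlesinger
equations, so \eqref{conn} is flat. Each $A_i$ is nilpotent and non-zero.

The coefficient of $d\lambda$ is
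$\left(\begin{smallmatrix}a&b\\-r&-a\end{smallmatrix}\right)$, where, with
$G=(\lambda-U)^{-1}$,
\begin{equation}\label{abr}
a=\eta(G\one,p),\qquad b=\eta(Gp,p),\qquad r=\eta(G\one,\one).
\end{equation}
By \eqref{sums},
\begin{equation}\label{normal}
a=\lambda^{-1}+O(\lambda^{-2}),\quad b=O(\lambda^{-2}),\quad
r=(c\cdot c)\lambda^{-3}+O(\lambda^{-4}).
\end{equation}
In the unknowns $\tilde J=(J_1/\lambda,\lambda J_2)$ the system is therefore
logarithmic at $\infty$, with a nilpotent residue which vanishes only if
$c\cdot c=0$. So the Deligne extension on each $\lambda$-line is
$\O(1)\oplus\O(-1)$.

\begin{lem}\label{dense}
The monodromy group of \eqref{conn} on each $\lambda$-line is Zariski dense in
$\SL_2(\CC)$.
\end{lem}
\begin{proof}
An invariant line would extend to an invariant subbundle with zero residues,
hence of degree zero. But $\O(1)\oplus\O(-1)$ has no line subbundle of degree
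zero. An irreducible subgroup containing a non-trivial unipotent element is
Zariski dense.
\end{proof}

We now use (iv). The $u_i$ and the entries of the $A_i$ are algebraic over the
field generated by $t_0$ and the structure constants. Since $\dim Z=\rho+1$,
they generate a field of transcendence degree exactly $\rho+1$. Hence, if $Z$
is centred at a general point, it is an open subset of a smooth irreducible
quasi-projective variety $\widetilde Z$ with the following properties: the
$u_i$ and $A_i$ are regular, the $u_i$ are distinct, the $h_i^2$ do not vanish,
and $u$ is an immersion. The system \eqref{conn} extends to a flat algebraic
connection on
\[
\B=\{(z,\lambda)\in\widetilde Z\times\CC\mid\lambda\ne u_1(z),\dots,u_m(z)\}.
\]
We denote its monodromy representation by $R$.

\begin{lem}\label{csq}
We have $c\cdot c\ne0$.
\end{lem}
\begin{proof}
Suppose that $c\cdot c=0$. By \eqref{sums}, the vector field
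$\xi=\sum u_i^2\p_i+\lambda^2\p_\lambda$ is tangent to $Z\times\CC$. Its
contraction with the connection form is $\sum A_i(\lambda+u_i)$, whose lower
left entry vanishes. So the ratio $\varphi$ of the second components of two
solutions is constant along $\xi$.

The system for $\tilde J$ is now holomorphic at $\lambda=\infty$. It restricts
there to
\[
d\tilde J_1=0,\qquad d\tilde J_2=\vartheta\tilde J_1,\qquad
\vartheta=\sum h_i^2u_i\,du_i.
\]
Hence we can choose two independent solutions with $d\varphi=\vartheta$ on
$\lambda=\infty$. The function $\varphi$ is not constant in $\lambda$, because
$r\ne0$. Following $\xi$ for time $1/\lambda$ gives, for large $\lambda$,
\[
\varphi(u,\lambda)=
\varphi\Big(\frac{u_1}{1-u_1/\lambda},\dots,\frac{u_m}{1-u_m/\lambda},
\infty\Big).
\]
As $\vartheta$ is algebraic, $\p_\lambda\varphi$ is an algebraic function of
$\lambda$. A subgroup of finite index in the monodromy group then acts on
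$\varphi$ by translations, contradicting Lemma~\ref{dense}.
\end{proof}

Thus all $m+1$ local monodromies of \eqref{conn} are unipotent and non-trivial.

\subsection{A representation of Hodge type is determined by $Z$}

\begin{lem}\label{key}
Let $Z$ be a small polydisk embedded as a smooth hypersurface in an open
subset of $\CC^m$, with distinct coordinates $u_i$. Let $R_1,R_2$ be
representations of $\pi_1(\B_Z)$ of Hodge type, whose local monodromies along
$\lambda=u_1,\dots,u_m,\infty$ are unipotent and non-trivial. Then $R_1$ and
$R_2$ are conjugate on each $\lambda$-line.
\end{lem}
\begin{proof}
Let $\tau$ be the equivariant map of one of them.

\smallskip\noindent
\emph{Step 1: The Hodge bundle.}
Let $z=0$ be a local equation of one of the $m+1$ divisors. Conjugate so that
the local monodromy is $\tau\mapsto\tau+w$. The function
$\exp(2\pi\ii\,\tau/|w|)$ is single valued, bounded and non-zero for $z\ne0$.
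So it is a power of $z$ times a unit. Comparing monodromies gives $w>0$ and
\begin{equation}\label{cusp}
\tau=\frac{w}{2\pi\ii}\log z+(\text{holomorphic}).
\end{equation}
Hence the line spanned by $(\tau,1)$ extends to a subbundle $L$ of the Deligne
extension on $Z\times\PP^1$. Its degree $\delta$ on $\PP^1$ is positive:
$4\pi\delta$ is the area of the pull-back of the hyperbolic metric by $\tau$.

\smallskip\noindent
\emph{Step 2: $Z$ determines the critical points of $\tau$.}
Choose a generator $\ell$ of $L$ on $Z\times\CC$ such that $\lambda^\delta\ell$
is a generator at $\infty$. The one-form $\omega=\det(\ell,\nabla\ell)$ is
locally a unit times $d\tau$. By \eqref{cusp}, it has logarithmic poles along
$\lambda=u_i$ with nowhere vanishing residues $r_i$, and
$\lambda^{2\delta}\omega$ is logarithmic at $\infty$. Liouville's theorem gives
\[
\omega=\sum_ir_i\,d\log(\lambda-u_i).
\]
The components of $\omega$ along $Z$ are $O(\lambda^{-2\delta})$. Expanding at
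$\infty$, we get
\[
\sum_ir_iu_i^k\,du_i=0\quad\text{on }Z,\qquad 0\le k\le2\delta-2.
\]
The covectors for $k=0$ and $k=1$ are linearly independent, while $Z$ has
codimension one. Therefore $\delta=1$, and $(r_i)$ spans the conormal line of
$Z$. The critical points of $\tau$ on a $\lambda$-line are the zeros of
$\sum r_i/(\lambda-u_i)$. Together with their multiplicities, they depend only
on $Z$.

\smallskip\noindent
\emph{Step 3: The critical points determine $\tau$} (cf.\ \cite{hei}).
On a punctured $\lambda$-line let $e^{2\phi_1}|d\lambda|^2$ and
$e^{2\phi_2}|d\lambda|^2$ be the pull-backs of the hyperbolic metric by
$\tau_1$ and $\tau_2$. By Step~2, $\phi=\phi_1-\phi_2$ is smooth. By
\eqref{cusp}, both metrics are asymptotic to $|dz|^2/(|z|\log|z|)^2$ at each
puncture, so $\phi$ tends to zero there. The Laplacian of $\phi$ is
$e^{2\phi_1}-e^{2\phi_2}$, so $\phi$ is subharmonic where it is positive. Thus
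$\phi\le0$, and by symmetry $\phi=0$.

It follows that $\tau_1$ and $\tau_2$ differ by an element of $\PSL_2(\RR)$, so
$R_1$ and $R_2$ are projectively conjugate on this line. The loops around the
punctures generate its fundamental group and have unipotent images, which
removes the ambiguity of sign.
\end{proof}

\subsection{The monodromy is integral}

\begin{prop}\label{hodge}
The traces of $R$ are algebraic integers, and $R^\sigma$ is of Hodge type for
every $\sigma\in\Aut(\CC)$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{CS}. No $R^\sigma$ is unitary, since its image contains
a non-trivial unipotent element. This settles case (b). We treat case (a) in
two steps.

\smallskip\noindent
\emph{Step 1: The orbifold is a projective line with three special points.}
Let $f$ be the morphism from $\B$ to the orbifold curve. By Lemma~\ref{dense},
$f$ is non-constant on a general $\lambda$-line. So the compactified curve is
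$\PP^1$, and we obtain coverings $f_z:\PP^1\to\PP^1$ of some degree $N$. Let
$\Sigma\subset\PP^1$ be the set of points where the projective local system on
the target has non-trivial monodromy. Suppose that this monodromy has infinite
order at $l$ points and finite order at $l'$ points. Zariski density gives
$l+l'\ge3$.

The preimage of the $l$ points is exactly $\{u_1,\dots,u_m,\infty\}$. In
particular
\begin{equation}\label{five}
lN\ge m+1\ge5.
\end{equation}
The pull-back has trivial monodromy at each point over the other $l'$ points,
so $f_z$ is ramified at all of these. Let $\nu$ be the number of branch values
outside $\Sigma$, for general $z$. There are finitely many coverings of degree
$N$ with given branch values. Hence the pointed lines
$(\PP^1;u_1,\dots,u_m,\infty)$ depend on at most $\nu$ moduli. As $u$ is an
immersion and the affine group has dimension two, they depend on at least
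$\dim Z-2=m-3$ moduli. Thus $\nu\ge m-3$. The Riemann--Hurwitz formula gives
\[
2N-2\ge(lN-m-1)+\frac{l'N}2+(m-3),\quad\text{so}\quad
N\Big(l+\frac{l'}2-2\Big)\le2.
\]
If $l+l'\ge4$, this implies $lN\le4$, contrary to \eqref{five}. Hence
$\Sigma$ has three points.

\smallskip\noindent
\emph{Step 2: Schwarz triangles.}
The local monodromy at each of the $l\ge1$ points is parabolic, since a power
of it is. So the projective monodromy group on $\PP^1\setminus\Sigma$ has
generators which lift to $g_1,g_2\in\SL_2(\CC)$ with
\[
\tr g_1=2\cos\pi\theta_1,\quad\tr g_2=2\cos\pi\theta_2,\quad\tr g_1g_2=-2,
\qquad\theta_1,\theta_2\in\QQ\cap[0,1].
\]
All traces are integer polynomials in these three, hence algebraic integers.

Irreducibility means that $\tr[g_1,g_2]-2=(\tr g_1+\tr g_2)^2$ is non-zero.
Replacing $(g_1,g_2)$ by $(-g_1,-g_2)$ if necessary, we may assume that
$\theta_1+\theta_2<1$. There is then a hyperbolic triangle with angles
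$\pi\theta_1,\pi\theta_2,0$. Its Schwarz map continues by reflection to a
holomorphic map from the universal cover of $\PP^1\setminus\Sigma$ to $\HH$.
The monodromy of this map has the same three traces, so it is conjugate to
ours. Compose the map with $f$. Since $\HH$ is isomorphic to a bounded domain,
the composite extends across the preimage of $\Sigma$ in the universal cover
of $\B$. Hence $R$ is of Hodge type. The same argument applies to each
$R^\sigma$.
\end{proof}

We can now construct $Y$. Let $\Pi\subset\SL_2(\RR)$ be the monodromy group on
a $\lambda$-line. By Lemma~\ref{key} and Proposition~\ref{hodge}, all the
$R^\sigma$ are conjugate on this line. So the traces of $\Pi$ are rational,
and therefore lie in $\ZZ$. Then $\QQ[\Pi]$ is a quaternion algebra over $\QQ$
and $\ZZ[\Pi]$ is an order in it. The algebra has a non-zero nilpotent element,
so it is split. It follows that $\Pi$ is conjugate into $\SL_2(\ZZ)$ by a real
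matrix, whose determinant we may take to be positive.

Kodaira's construction \cite{kod} attaches to $\tau$ and this integral
monodromy an elliptic surface $Y$. By \eqref{cusp} its singular fibres are
multiplicative, and they lie over $u_1,\dots,u_m,\infty$. Its Hodge bundle has
degree $\delta=1$. Hence $Y$ is rational and has Euler number $12$, which is
\eqref{twelve}.

\subsection{$M$ can be recovered from $Y$}

Consider trace-free systems
$\p_\lambda J=\left(\begin{smallmatrix}a&b\\-r&-a\end{smallmatrix}\right)J$
which are logarithmic with nilpotent residues, on $\CC$ in the unknowns $J$ and
at $\infty$ in the unknowns $\tilde J$. Assume that $\lambda^3r$ does not vanish
at $\infty$. Fix a number $d\ne0$. We call such a system \emph{normal} if it
satisfies \eqref{normal} with $c\cdot c=d$.

\begin{lem}\label{gauge}
Each such system is isomorphic to a unique normal one. The normalizing gauge
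transformation can be chosen holomorphically in parameters.
\end{lem}
\begin{proof}
An isomorphism of local systems extends to their Deligne extensions
$\O(1)\oplus\O(-1)$. It is therefore a constant diagonal matrix followed by
$J_1\mapsto J_1+QJ_2$, where $Q=Q_2\lambda^2+Q_1\lambda+Q_0$. The condition
$r\sim d\lambda^{-3}$ fixes the diagonal matrix up to a scalar. The second
transformation preserves $r$ and acts by
\[
a\mapsto a-Qr,\qquad b\mapsto b+Q'-2aQ+rQ^2.
\]
There is a unique $Q_2$ making $a\sim\lambda^{-1}$. Nilpotency of the residue
at $\infty$ then gives $b=O(1)$. Next, $Q_1$ changes the constant term of $b$ by
$-Q_1$. Finally, $Q_0$ changes its coefficient of $\lambda^{-1}$ by $-2Q_0$.
\end{proof}

Rescale $M$ so that $c\cdot c=d$. Then \eqref{conn} is the normal form of the
Gauss--Manin connection of $Y$. So $Y$ determines the $u_i$ and $A_i$, hence
each pair $(h_i,p_i)$ up to the choice of sign of $f_i$. By Lemma~\ref{point} it
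determines $M$. This proves Theorem~\ref{first}.\qed

\section{The Gromov--Witten Theory for del Pezzo Surfaces}

\begin{thm}\label{second}
Let $Y$ be a rational elliptic surface whose singular fibres are
$I_{n_1},\dots,I_{n_m}$ over $u_1,\dots,u_m\in\CC$, with $m\ge4$, and $I_d$ over
$\infty$. There are a del Pezzo surface $X$ of degree $d$, a flat $S$ cut out by
a root system of type $\bigoplus A_{n_i-1}$, and a semisimple point of
$M_{X,S}$ at which \eqref{conn} is the Gauss--Manin connection of $Y$.

Consequently, a Frobenius manifold of rank at least four satisfies
{\rm(i)--(iv)} if and only if it is a rescaling of a generically semisimple
$M_{X,S}$.
\end{thm}

We first treat general surfaces $Y$, and then let the nodal fibres collide.

\subsection{Conditions (i)--(iv)}\label{check}

The numbers $N_\beta$ are invariant under the Weyl group \cite{gp}, and $\F^X$
is periodic under $2\pi\ii\,H^2(X,\ZZ)$ up to quadratic terms. So the
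reflections in the hyperplanes defining a flat $S$ generate a finite group of
automorphisms of $M_X$. Its fixed locus is $M_{X,S}$. The tangent algebra there
is the invariant subalgebra, so $M_{X,S}$ is a Frobenius manifold satisfying
(i) and (ii) with $c=c_1$.

Since $c_1$ is ample, each $\Gamma_k$ is a finite sum of exponentials. The
direction of $S$ is rational, so (iv) holds. Condition (iii) holds for $M_X$
itself by Bayer--Manin \cite[Theorem 3.6.1]{bm}. For $\PP^1\times\PP^1$ it also
follows from the eigenvalues
\begin{equation}\label{quadric}
t_0\pm2\sqrt{q_1}\pm2\sqrt{q_2},
\end{equation}
where $q_1,q_2$ are the exponentials attached to the two rulings.

Let $X$ have degree $d\le8$, so that $M_X$ has rank $12-d$. Put
\[
T_X=\CC\times H^2(X,\CC)/2\pi\ii\,H^2(X,\ZZ).
\]
In Section~3 we can take $\widetilde Z$ finite \'etale over a Zariski open
subset of $T_X$. Thus Proposition~\ref{hodge} and Theorem~\ref{first} apply on
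such a subset. Let $D_X$ be the Zariski closure of the set of polynomials
$\det(\lambda-U)$ obtained from points of $T_X$. It is an irreducible
hypersurface in the space of monic polynomials of degree $12-d$.

\begin{lem}\label{width}
Suppose that $X$ contains a $(-1)$-curve $C$. On a non-empty analytically open
subset of $T_X$, the surface of Theorem~\ref{first} has a fibre $I_d$ at
$\infty$ and $12-d$ fibres $I_1$.
\end{lem}
\begin{proof}
We may take $t_0=0$. Let $H$ be the pull-back of an ample class from the
contraction of $C$. Put $x=x_1-sH$ and let $s\to+\infty$. In the sum in
\eqref{gw} only the term $q=e^{C\cdot x_1}$ survives. In the limit,
\[
U\one=c_1,\qquad Uv=(c_1\cdot v)p+q(C\cdot v)C\ \ (v\in H^2),\qquad Up=0.
\]
So one eigenvalue tends to $-q$ and the others tend to $0$. By \eqref{abr}, the
limit system is
\[
a=\frac1\lambda,\qquad b=0,\qquad
r=\frac d{\lambda^3}+\frac q{\lambda^3(\lambda+q)}.
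\]
It reads $d\tilde J_1=0$, $d\tilde J_2=-\lambda^2r\,d\lambda\,\tilde J_1$. The
form $-\lambda^2r\,d\lambda$ has residue $1$ at $-q$ and residue $d$ at
$\infty$. Hence the monodromies $G_1,G_\infty$ along fixed loops around these
points converge to unipotent matrices with $\log G_\infty=d\cdot\log G_1\ne0$.

At a general point near the limit, let the corresponding fibres be $I_n$ and
$I_{d'}$, with primitive vanishing cycles $v,v'$. The integer
\[
\tr G_1G_\infty=2-nd'\det(v,v')^2
\]
is close to $2$. So $v=\pm v'$ and $\log G_\infty=(d'/n)\log G_1$. By
\eqref{twelve} the ratio $d'/n$ takes finitely many values, so it equals $d$
near the limit. There are $12-d$ singular fibres over $\CC$, and
\eqref{twelve} now forces $d'=d$ and all $n_i=1$.
\end{proof}

\subsection{General elliptic surfaces}

A rational elliptic surface has an equation
\[
w^2=z^3+B_2(\lambda)z^2+B_4(\lambda)z+B_6(\lambda),\qquad\deg B_j\le j.
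\]
Suppose that its fibre at $\infty$ is $I_d$, where $1\le d\le8$. Move the node of
this fibre to $z=0$ and scale, so that $B_2$ is monic quadratic,
$\deg B_4\le3$ and $\deg B_6\le5$. Translating $z$ by a linear polynomial, we
arrange that $\deg B_4\le1$. The discriminant is
\[
\Delta=B_2^2(B_4^2-4B_2B_6)-4B_4^3+18B_2B_4B_6-27B_6^2.
\]
It has degree $12-d$ exactly when $\deg(B_4^2-4B_2B_6)=8-d$. Let $W_d$ be the
variety of such triples $(B_2,B_4,B_6)$.

Write $B_2=\lambda^2+\kappa_1\lambda+\kappa_0$ and
$B_4=\epsilon_1\lambda+\epsilon_0$. For $d\le6$, $W_d$ is open in the affine
space defined by $\deg B_6\le6-d$. For $d=7$ it is open in the locus
$B_6=\epsilon_1^2/4$. For $d=8$ there is the further equation
$\epsilon_1(2\epsilon_0-\epsilon_1\kappa_1)=0$. Thus $W_d$ is irreducible for
$d\le7$, and $W_8$ has two components. Every component has dimension $11-d$.

\begin{prop}\label{general}
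Let $W$ be a component of $W_d$. There is a del Pezzo surface $X$ of degree $d$
such that the monic discriminant maps $W$ dominantly to $D_X$. If points of $W$
and $T_X$ lie over the same general point of $D_X$, then the Gauss--Manin
connection at the first is isomorphic to \eqref{conn} at the second.
\end{prop}
\begin{proof}
Let $X$ be a blow-up of $\PP^2$. By Lemma~\ref{width}, $D_X$ lies in the closure
of the image of a component of $W_d$. The two are equal, since
$\dim D_X=11-d$. This proves the first assertion for $d\le7$.

On the component $\epsilon_1=0$ of $W_8$, the discriminant is proportional to
$B_2^2-4\epsilon_0$. The closure of the image consists of the quartics whose
roots can be ordered so that $u_1+u_2=u_3+u_4$. By \eqref{quadric} this is
$D_{\PP^1\times\PP^1}$. For the blow-up of $\PP^2$ at one point this relation
fails, since the eigenvalues can be close to $(-q,0,0,0)$. That surface
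therefore corresponds to the other component.

Over a general point of $D_X$, both $W$ and $T_X$ are \'etale. After ordering
the roots, we get two representations of $\pi_1(\B_Z)$ for the same
hypersurface $Z$. The first is of Hodge type by the period map, and the second
by Proposition~\ref{hodge}. Lemma~\ref{key} gives the second assertion.
\end{proof}

\subsection{Collision of nodal fibres}

Let $Y$ be as in Theorem~\ref{second}. Since $m\ge4$, we have $d\le8$. Choose a
component $W$ of $W_d$ containing $Y$, and let $X$ be given by
Proposition~\ref{general}.

In the frame $(dz/w,\,z\,dz/w)$, the Gauss--Manin connection is a system of the
kind in Lemma~\ref{gauge}. Moreover, near a point of $W\times\CC$ where the
cubic is nodal, its matrix has the form
\begin{equation}\label{tate}
K\,d\log\Delta+(\text{holomorphic}),
\end{equation}
where $K$ is holomorphic and nilpotent with non-zero lower left entry. These
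facts follow from the Gauss--Manin connection of the Tate curve
\cite[Appendix 1]{katz}, whose parameter pulls back to $\Delta$ times a unit.
The form \eqref{tate} is preserved by the normalization of Lemma~\ref{gauge}.
Write the residues of the normal form for $Y$ in terms of pairs
$(\bar h_i,\bar p_i)$ as in \eqref{conn}. Then $\bar h_i\ne0$.

\begin{prop}\label{limit}
There is a semisimple point $t^*$ of $M_X$ with $y=0$ at which the triples
$(u_j,h_j,p_j)$ are
\[
\Big(u_i,\ \frac{\bar h_i}{\sqrt{n_i}},\ \frac{\bar p_i}{\sqrt{n_i}}\Big),
\quad\text{repeated $n_i$ times},\qquad i=1,\dots,m.
\]
\end{prop}
\begin{proof}
Choose a holomorphic disk $s\mapsto Y_s$ in $W$ such that $Y_0=Y$ and $Y_s$ is
general for $s\ne0$. After replacing $s$ by a power, the roots $u_j(s)$ of
$\Delta$ are holomorphic, and the punctured disk has a lift $t(s)\in T_X$ with
the same image in $D_X$.

Since $c_1\cdot c_1=d$, Proposition~\ref{general} and Lemma~\ref{gauge} show that
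the system \eqref{conn} at $t(s)$ equals the normal form for $Y_s$. By
\eqref{tate}, its residue at $u_j(s)$ is the value of $K$ at that point. At
$s=0$ the discriminant vanishes to order $n_i$ at $u_i$, so the residue there is
$n_iK$. Hence $(u_j,h_j,p_j)(s)$ extends holomorphically to $s=0$. With suitable
signs, it takes the values in the statement.

It remains to see that $t(s)$ does not escape to infinity. By \eqref{frame} and
\eqref{mu}, the vectors $f_j(s)\in H^*(X,\CC)$ satisfy
\[
df_j=-\sum_{k\ne j}\mu_{jk}\,f_k\,d\log(u_j-u_k).
\]
If $u_j(0)=u_k(0)$, then $(h_j,p_j)(0)=(h_k,p_k)(0)$, so $\mu_{jk}(0)=0$. This
linear system is therefore holomorphic at $s=0$, and $(f_j)$ extends to an
orthonormal frame there. The form $dt=\sum h_jf_j\,du_j$ is then holomorphic,
so $t(s)$ converges to a point $t^*$. By continuity, the vectors $h_j(0)f_j(0)$
form a basis of orthogonal idempotents at $t^*$, with the required
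eigenvalues.
\end{proof}

\subsection{The flat $S$}

Write $t^*=t_0^*\one+x_0$. Let $\sigma$ be the reflection of $H^*(X,\CC)$ which
exchanges two vectors $f_j,f_k$ belonging to the same $u_i$. It fixes $\one$,
$p$ and $E(t^*)$. So it restricts to a reflection of $H^2(X,\CC)$ fixing $c_1$.

\begin{lem}\label{root}
$\sigma$ is the reflection in a root $\alpha$ with
$\alpha\cdot x_0\in2\pi\ii\,\ZZ$.
\end{lem}
\begin{proof}
By Lemma~\ref{point}, $t^*+v\mapsto t^*+\sigma v$ is an automorphism of $M_X$.
Exponentials are linearly independent, so the function
$\beta\mapsto N_\beta e^{\beta\cdot x_0}$, extended by zero to $H^2(X,\CC)$, is
$\sigma$-invariant. Its support generates $H^2(X,\ZZ)$: it contains the
exceptional classes and the class of a line, or the two rulings. Hence
$\sigma$ is an isometry of this lattice fixing $c_1$.

Such isometries form the Weyl group. This is \cite[Theorem 23.9]{man} for
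$d\le6$, and is immediate for $d=7,8$. Every reflection in the Weyl group has
the form $\beta\mapsto\beta+(\alpha\cdot\beta)\alpha$ for a root $\alpha$. As
$N_{\sigma\beta}=N_\beta$, we obtain
$e^{(\alpha\cdot\beta)(\alpha\cdot x_0)}=1$ for all $\beta$ in the support,
hence for all $\beta\in H^2(X,\ZZ)$. The lattice is unimodular and $\alpha$ is
primitive, so some $\beta$ has $\alpha\cdot\beta=1$.
\end{proof}

These reflections generate the product of the symmetric groups of degrees
$n_1,\dots,n_m$. By Lemma~\ref{root}, its fixed locus is $M_{X,S}$ for a flat $S$
cut out by a root system of type $\bigoplus A_{n_i-1}$. At $t^*$, the
normalized idempotents of $M_{X,S}$ are the vectors $n_i^{-1/2}\sum f_j$, where
the sum is over the $f_j$ belonging to $u_i$. Its triples are therefore
$(u_i,\bar h_i,\bar p_i)$, and its connection \eqref{conn} is that of $Y$. This
proves the first part of Theorem~\ref{second}. The second part follows from
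Theorem~\ref{first}, Lemma~\ref{point} and Subsection~\ref{check}.\qed

\begin{cor}
Up to isomorphism and rescaling, finitely many Frobenius manifolds of rank at
least four satisfy {\rm(i)--(iv)}. In each of them every $\Gamma_k$ is a Laurent
polynomial in $\rho$ exponentials. The only one of rank eleven is $M_X$ for the
del Pezzo surface of degree one.
\end{cor}
\begin{proof}
Each $X$ has finitely many flats modulo $2\pi\ii\,H^2(X,\ZZ)$, and the form of
$\Gamma_k$ was noted in Subsection~\ref{check}. If $\rho=9$, then
\eqref{twelve} gives $d=1$ and $n_i=1$ for all $i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ako} D.~Auroux, L.~Katzarkov, D.~Orlov, \emph{Mirror symmetry for del
Pezzo surfaces: vanishing cycles and coherent sheaves}, Invent. Math.
\textbf{166} (2006).
\bibitem{bm} A.~Bayer, Yu.~Manin, \emph{(Semi)simple exercises in quantum
cohomology}, The Fano Conference, 2004; arXiv:math/0103164.
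\bibitem{bhh} I.~Biswas, V.~Heu, J.~Hurtubise, \emph{Isomonodromic deformations
of logarithmic connections and stability}, Math. Ann. \textbf{366} (2016).
\bibitem{cs} K.~Corlette, C.~Simpson, \emph{On the classification of rank-two
representations of quasiprojective fundamental groups}, Compos. Math.
\textbf{144} (2008).
\bibitem{cot} G.~Cotti, \emph{Degenerate Riemann--Hilbert--Birkhoff problems,
semisimplicity, and convergence of WDVV-potentials}, arXiv:2011.04498.
\bibitem{dia} K.~Diarra, \emph{Construction et classification de certaines
solutions alg\'ebriques des syst\`emes de Garnier}, Bull. Braz. Math. Soc.
\textbf{44} (2013).
\bibitem{d1} B.~Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. 1620, 1996; arXiv:hep-th/9407018.
\bibitem{d2} B.~Dubrovin, \emph{Geometry and analytic theory of Frobenius
manifolds}, Proc. ICM Berlin, 1998; arXiv:math/9807034.
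\bibitem{gol} V.~Golyshev, \emph{Classification problems and mirror duality},
London Math. Soc. Lecture Note Ser. 338, 2007.
\bibitem{gp} L.~G\"ottsche, R.~Pandharipande, \emph{The quantum cohomology of
blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom.
\textbf{48} (1998).
\bibitem{hei} M.~Heins, \emph{On a class of conformal metrics}, Nagoya Math. J.
\textbf{21} (1962).
\bibitem{her} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for
singularities}, Cambridge Univ. Press, 2002.
\bibitem{hkls} J.~Hu, H.-Z.~Ke, C.~Li, Z.~Su, \emph{Gamma conjecture II via
global Gamma-I}, arXiv:2606.07418.
\bibitem{hz} T.~Hu, K.~Zuo, \emph{On the algebraicity of non-abelian
Noether--Lefschetz loci of rank-two real local systems}, arXiv:2609.33537.
\bibitem{ist} Y.~Ishibashi, Y.~Shiraishi, A.~Takahashi, \emph{A uniqueness
theorem for Frobenius manifolds and Gromov--Witten theory for orbifold
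projective lines}, J. Reine Angew. Math. \textbf{702} (2015).
\bibitem{katz} N.~Katz, \emph{$p$-adic properties of modular schemes and
modular forms}, Lecture Notes in Math. 350, 1973.
\bibitem{kod} K.~Kodaira, \emph{On compact analytic surfaces II}, Ann. of Math.
\textbf{77} (1963).
\bibitem{km} M.~Kontsevich, Yu.~Manin, \emph{Gromov--Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).
\bibitem{lll} Y.~H.~J.~Lam, A.~Landesman, D.~Litt, \emph{Finite braid group
orbits on $\SL_2$-character varieties}, arXiv:2308.01376.
\bibitem{ll} A.~Landesman, D.~Litt, \emph{Geometric local systems on very
general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024).
\bibitem{lpt} F.~Loray, J.~V.~Pereira, F.~Touzet, \emph{Representations of
quasiprojective groups, flat connections and transversely projective
foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016); arXiv:1402.1382.
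\bibitem{man} Yu.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.
\bibitem{per} U.~Persson, \emph{Configurations of Kodaira fibers on rational
elliptic surfaces}, Math. Z. \textbf{205} (1990).
\end{thebibliography}
\end{document}
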